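# Optimal Bandit Linear Optimization on Every Tree-Form Decision Problem, in Linear Time per Round

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Schmucker and Sandholm gave a linear-time algorithm for bandit linear optimization over sequence-form strategies, and asked for one whose $O(\sqrt T)$ regret bound holds with high probability. We give such an algorithm. We also determine the minimax value of their expected-regret criterion on every tree, up to universal constants. It is $\Theta(\min\{T,\kappa\sqrt T\})$ for an explicit recursive parameter $\kappa$, and it is attained in linear time per round. Our bounds are never worse than the best previous general bounds, including those of exponential-time algorithms, and are polynomially better on some trees.

## 1. Setting and results

### 1.1 The problem

A tree-form decision problem is a finite tree with root $o$ whose internal nodes are *decision nodes* $j$ or *observation nodes* $k$. Leaves are denoted $e$. The children of decision nodes are *actions* $a,b$; they form the set $\Sigma$ of sequences in [1]. We write $\bar a$ for the parent of $a$, $\mathrm{ch}(v)$ for the children of $v$, and $v'\succeq v$ if $v'$ lies in the subtree of $v$ (with $\succ$ if also $v'\ne v$).

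The strategy polytope $Q$ consists of the nonnegative vectors indexed by nodes such that
$$x_o=1,\qquad \sum_{a\in \mathrm{ch}(j)}x_a=x_j,\qquad x_v=x_k\quad(v\in \mathrm{ch}(k)).$$
This is the sequence form with some redundant coordinates. It is the convex hull of its $0/1$ points, the pure strategies $\Pi$. Assume $N:=|\Pi|\ge2$.

In round $t\le T$, an adversary who knows the past chooses a linear reward $r_t:Q\to[0,1]$. This is one minus the loss of [1]; constants are linear because $x_o=1$. Simultaneously the learner chooses $y_t\in\Pi$, and it observes only the number $r_t(y_t)$. Its regret against $z$ is
$$R_T(z)=\sum_{t=1}^T\big(r_t(z)-r_t(y_t)\big).$$
We write $\mathbb E_t$ for expectation given the past and $r_t$.

**Reduced trees.** Apply the following operations as long as possible:

- delete a leaf child of an observation node that has another child;
- replace a node that has exactly one child by that child;
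- merge an internal node into a parent of the same type.

Each removes a redundant coordinate and leaves the learning problem unchanged. Afterwards, internal nodes have at least two children, their types alternate, and every leaf is an action. We assume the tree is reduced. If it has $d$ leaves, then $d\le|\Sigma|$ and it has fewer than $2d$ nodes.

**The parameter.** Put $\kappa=\kappa_o$, where
$$\kappa_e=1,\qquad \kappa_j=\Big(\sum_{a\in \mathrm{ch}(j)}\kappa_a^2\Big)^{1/2},\qquad \kappa_k=\sum_{j\in \mathrm{ch}(k)}\kappa_j .$$
Let $d_v$ and $N_v$ count the leaves and pure strategies of the subtree of $v$. Induction gives $d_v\le\kappa_v^2\le d_v^2$ and $\kappa_v^2\le d_v\max\{1,\log_2N_v\}$. For the last inequality at an observation node, use Cauchy–Schwarz, $N_k=\prod_jN_j$ and $N_j\ge2$. Hence
$$\sqrt d\le\kappa\le\min\{d,\sqrt{d\log_2N}\}.\tag{1}$$

### 1.2 Best previous results

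Pure strategies are the source–sink paths of a series-parallel graph with $d$ edges, so results on bandit shortest paths apply.

| Work | Bound | Guarantee | Time per round |
|---|---|---|---|
| Farina, Schmucker, Sandholm [1] | $2(\varphi(z)+\sqrt{3\,\mathrm{depth}})\lvert\Sigma\rvert^{3/2}\sqrt T$ | $\mathbb E R_T(z)$ | linear |
| Bubeck, Cesa-Bianchi, Kakade [2] | $O(\sqrt{dT\log N})$ | $\mathbb E R_T(z)$ | exponential |
| Hazan, Karnin [3] | $\tilde O(\sqrt{dT\log N})$ | $\mathbb E R_T(z)$ | polynomial |
| Zimmert, Lattimore [4] | $O(\sqrt{dT\log(N/\delta)})$ | high probability | exponential |
| Maiti et al. [5] | $\tilde O(\sqrt{dT\log N})$ | high probability | a convex program |

Here $\varphi$ is the dilated entropy of [1]. Maiti et al. show that their bound is nearly optimal for the *worst* graph with given $d$ and $N$. For products of simplices of sizes $d_i$ they obtain the sharper bound $\tilde O(\sum_i\sqrt{d_iT})$, which anticipates a special case of $\kappa$. Lower bounds for such products appear in [5, 6].

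Under full information, the optimal rate on each tree was recently determined [7]. The bounds of [8, 9] assume that the learner sees its trajectory, which it does not here.

### 1.3 New results

**Theorem 1 (the optimal rate on every tree).** For every tree and every $T\ge1$,
$$\frac{\min\{T,\kappa\sqrt T\}}{57600}\le\inf_{\text{learner}}\ \sup_{\text{adversary}}\ \max_{z\in Q}\ \mathbb E R_T(z)\le\min\{T,22\kappa\sqrt T\}.$$
The upper bound is attained with $O(|\Sigma|)$ operations per round.

**Theorem 2 (high probability in linear time).** For every $\delta\in(0,1)$, an algorithm using $O(|\Sigma|)$ operations per round guarantees, with probability at least $1-\delta$,
$$\max_{z\in Q}R_T(z)\le30\sqrt T\min\{\kappa\sqrt{\ln d},\sqrt{d\ln N}\}+39\sqrt{dT\ln(8/\delta)}.$$

**Theorem 3 (high-probability lower bound).** There is a universal $c>0$ such that, for every tree, $T$, $\delta\in(0,1/96]$ and learner, some adversary forces, with probability at least $\delta$,
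$$\max_{z\in Q}R_T(z)\ge c\min\big\{T,\ \kappa\sqrt T+\sqrt{dT\ln(1/\delta)}\big\}.$$

Operations are real arithmetic, exponentials and random draws, after near-linear preprocessing. As in [1], the algorithms know $T$. Both lower bounds hold even if the learner may play arbitrary points of $Q$.

Theorem 2 solves the open problem of [1]. By (1), our upper bounds are at most a constant times the corresponding entries of the table. They can be much smaller. Let the root be a decision node with $m^2$ leaf children and one observation child that leads to $m$ binary decisions. Then $\kappa^2=3m^2$, $d=m^2+2m$ and $N=m^2+2^m$. The optimal rate is $\Theta(\sqrt{dT})$ for $T\ge d$, while every bound in the table is $\Omega(d^{3/4}\sqrt T)$.

## 2. Tools

A *policy* $p$ gives a distribution $(p_a)_{a\in\mathrm{ch}(j)}$ at each decision node. Its sequence form $x\in Q$ has $x_v=\prod_{a\preceq v}p_a$. Every positive $x\in Q$ arises this way. To *sample $y$ from $x$*, draw an action independently at each decision node and take the resulting pure strategy. Then $\mathbb Ey=x$.

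### 2.1 Advantages and scores

Let $p$ be positive, let $y$ be sampled from $x$, and let $f(z)=\sum_v\theta_vz_v$. Define
$$V_v=\mathbb E\Big[\sum_{v'\succeq v}\theta_{v'}y_{v'}\,\Big|\,y_v=1\Big],\qquad A_a=V_a-\sum_{b\in \mathrm{ch}(\bar a)}p_bV_b,\qquad \xi_a=\frac{y_a}{x_a}-\frac{y_{\bar a}}{x_{\bar a}}.$$
The $A_a$ are the *advantages of $f$ under $p$*, and one bottom-up pass computes them. At each decision node, $\sum_ap_aA_a=\sum_ap_a\xi_a=0$.

The next lemma combines the performance-difference identity [10] with likelihood-ratio estimation [11]. A related estimator is used in [5].

**Lemma 4.**

(a) $f(z)-f(x)=\sum_az_aA_a$ for all $z\in Q$.

(b) $\mathbb E[f(y)\xi_a]=A_a$. If $f$ takes values in $[0,1]$, then $|A_a|\le1$.

(c) $\mathbb E\xi_a^2=1/x_a-1/x_{\bar a}$, and $\mathbb E\xi_a\xi_b=0$ when $\bar a\ne\bar b$.

*Proof.* (a) Induction from the leaves gives $\sum_{v'\succeq v}\theta_{v'}z_{v'}=z_vV_v+\sum_{a\succ v}z_aA_a$. Take $v=o$.

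(b) The expectation equals $\mathbb E[f(y)\mid y_a=1]-\mathbb E[f(y)\mid y_{\bar a}=1]$. Given $y_{\bar a}=1$, the coordinates outside the subtree of $\bar a$ are independent of the draw at $\bar a$. They therefore cancel, leaving $A_a$.

(c) The first claim follows by expanding the square. For the second, assume by symmetry that $\bar b$ is not an ancestor of $\bar a$. Condition on all draws except the one at $\bar b$. Then $\xi_a$ is fixed and $\xi_b$ has mean zero. ∎

### 2.2 A sharing step

Fix rates $\eta_j>0$. For $z\in Q$ define the potential
$$\Phi_z(p)=\sum_a\frac{z_a}{\eta_{\bar a}}\ln\frac1{p_a}\ \ge0.$$
Bandit updates increase this potential by variance terms proportional to $z_v/x_v$, which can be arbitrarily large. Our main device cancels these terms for all $z$ at once, with no dependence on depth. It is a tree version of fixed share [12], and it plays the role of the exploration bonuses in [4, 13].

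Fix masses $\mu_v\ge0$. Put $M_v=\sum_{v'\succeq v}\mu_{v'}$, $M=M_o$ and $M_j'=\sum_{a\in \mathrm{ch}(j)}M_a$. Given a positive policy $p^-$, define $p=\mathrm{Share}(p^-)$ and its sequence form $x$ together, from the root down:
$$p_a=\frac{x_j\,p^-_a+\eta_jM_a}{x_j+\eta_jM_j'}\qquad(a\in \mathrm{ch}(j)).\tag{2}$$
Here $x_j$ is the *new* probability of reaching $j$, which has already been computed.

**Lemma 5.** For all $z\in Q$,
$$\Phi_z(p)\le\Phi_z(p^-)+M-\sum_v\frac{z_v\mu_v}{x_v}.$$

*Proof.* Substitute $\mu_v=M_v-\sum_{v'\in \mathrm{ch}(v)}M_{v'}$. The ratio $z_v/x_v$ does not change from an observation node to its children. Hence, for every positive $x\in Q$,
$$\sum_v\frac{z_v\mu_v}{x_v}=M+\sum_az_a\Big(\frac{M_a}{x_a}-\frac{M'_{\bar a}}{x_{\bar a}}\Big).\tag{3}$$
Rearranging (2) gives
$$\frac{p_a^-}{p_a}=1-\eta_{\bar a}\Big(\frac{M_a}{x_a}-\frac{M'_{\bar a}}{x_{\bar a}}\Big).$$
Apply $\ln s\le s-1$, multiply by $z_a/\eta_{\bar a}$, sum over $a$, and use (3). ∎

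### 2.3 Two extremal strategies

Let $x^*$ be the sequence form of the policy $p_a^*=\kappa_a^2/\kappa_{\bar a}^2$. Define $q_o=1$, $q_a=q_{\bar a}$ for actions, and $q_j=q_k\kappa_j/\kappa_k$ for $j\in \mathrm{ch}(k)$.

Each step down the tree multiplies $q_v\sqrt{x_v^*}$ by $\kappa_{\rm child}/\kappa_{\rm parent}$. This gives the first identity below. The second follows by induction from the leaves, and the third follows from the first two.
$$q_e^2x_e^*=\kappa^{-2},\qquad \sum_{e\succeq v}q_ez_e=q_vz_v\quad(z\in Q),\qquad \sum_e\frac1{q_e}=\kappa^2.\tag{4}$$
In particular, $\sum_eq_ez_e=1$ on $Q$, and $x_e^*\ge\kappa^{-2}$.

## 3. The upper bound in Theorem 1

### 3.1 The algorithm

**Algorithm A.** Use masses $\mu_a=\eta_{\bar a}$ on actions and zero elsewhere. Let $p^-_1$ be uniform at every decision node. In round $t$:

1. Set $p=\mathrm{Share}(p_t^-)$, with sequence form $x$.
2. Sample $y$ from $x$, play it, and observe $r=r_t(y)$.
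3. With $\sigma_j=\min\{\eta_j,x_j/2\}$, set $p^-_{t+1,a}=p_a(1+\sigma_{\bar a}\,r\,\xi_a)$.

Step 3 is a local Prod-type update (compare [14]). It yields a positive policy because $\sum_ap_a\xi_a=0$ at each decision node and $\sigma_{\bar a}r\xi_a\ge-1/2$.

**Lemma 6.** On any tree, reduced or not, $\mathbb ER_T(z)\le\Phi_z(p_1^-)+T\sum_a\eta_{\bar a}$.

*Proof.* Lemmas 4 and 5 do not use reducedness. Let $A$ be the advantages of $r_t$ under $p$, and let $j=\bar a$. Since $-\ln(1+s)\le-s+s^2$ for $s\ge-1/2$, Lemma 4 gives
$$\mathbb E_t\ln\frac{p_a}{p^-_{t+1,a}}\le-\sigma_jA_a+\eta_j^2\Big(\frac1{x_a}-\frac1{x_j}\Big)\le-\eta_jA_a+\frac{\eta_j^2}{x_a}.$$
The last step uses $|A_a|\le1$ and $0\le\eta_j-\sigma_j\le\eta_j^2/(2x_j)$, which follows from AM–GM.

Multiply by $z_a/\eta_j$, sum over $a$, and apply Lemmas 4(a) and 5. The terms $z_a\eta_{\bar a}/x_a$ cancel, leaving
$$\mathbb E_t\Phi_z(p^-_{t+1})\le\Phi_z(p_t^-)+M-\big(r_t(z)-r_t(x)\big).$$
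Sum over $t$, using $\Phi_z\ge0$ and $\mathbb E_tr_t(y)=r_t(x)$. ∎

### 3.2 Choosing the tree and the rates

We run Algorithm A on an equivalent tree with binary decisions, built by Huffman's rule. While a decision node has more than two children, replace its two children of smallest $\kappa$ by a new decision node having those two as children. This changes neither the learning problem nor the values of $\kappa$ at the old nodes.

When a new node $a$ is created, all its siblings have $\kappa^2\ge\kappa_a^2/2$. The same is then true of its eventual sibling. Thus, whenever an action $a$ of the new tree is itself a decision node,
$$\kappa_a^2\ge2\quad\text{and}\quad\kappa_{\bar a}^2\ge\tfrac32\kappa_a^2.\tag{5}$$
On the new tree define
$$\rho_e=0,\qquad \rho_j=1+\Big(\sum_{a\in \mathrm{ch}(j)}\rho_a^2\Big)^{1/2},\qquad \rho_k=\sum_{j\in \mathrm{ch}(k)}\rho_j.$$

**Lemma 7.** $\rho_o\le9\kappa$.

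*Proof.* Let $F(s)=9(s-\sqrt s)$. We show by induction that $\rho_v\le F(\kappa_v)+1$ at decision nodes and $\rho_v\le F(\kappa_v)$ at other nodes. This holds at leaves.

Suppose $k$ has $m\ge2$ children. The function $\sum_i\sqrt{s_i}-\sqrt{\sum_is_i}$ increases in each argument, so it is at least $m-\sqrt m$ when all $s_i\ge1$. Therefore
$$\rho_k\le F(\kappa_k)+m-9(m-\sqrt m)\le F(\kappa_k).$$

For a child $a$ of a decision node $j$,
$$\frac{\kappa_a}{\kappa_j}F(\kappa_j)-F(\kappa_a)=9\sqrt{\kappa_a}\Big(1-\sqrt{\kappa_a/\kappa_j}\Big)\ge0.$$
If $a$ is a decision node, (5) shows that this is at least $9\cdot2^{1/4}(1-(2/3)^{1/4})>1$. In either case $\rho_a\le\kappa_aF(\kappa_j)/\kappa_j$. Summing squares gives $\rho_j\le1+F(\kappa_j)$. ∎

Define positive weights on internal nodes as follows. Set $\alpha_o=1$. Children of an observation node inherit its weight. An internal child $a$ of a decision node $j$ gets $\alpha_a=\alpha_j\rho_a/(\rho_j-1)$. For internal $v$ and $z\in Q$, induction gives
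$$\sum_{j\succeq v}\alpha_j=\alpha_v\rho_v,\qquad \sum_{j\succeq v}\frac{z_j}{\alpha_j}\le\frac{z_v\rho_v}{\alpha_v}.$$
Indeed, both statements are additive at observation nodes. At a decision node, the internal children satisfy $\sum_a\alpha_a\rho_a=\alpha_j(\rho_j-1)$ and $\rho_a/\alpha_a=(\rho_j-1)/\alpha_j$.

Take $\eta_j=\eta\alpha_j$ with $\eta=\sqrt{(\ln2)/(2T)}$. Lemmas 6 and 7 give
$$\mathbb ER_T(z)\le\rho_o\Big(\frac{\ln2}\eta+2\eta T\Big)=2\rho_o\sqrt{2T\ln2}\le22\kappa\sqrt T.$$
Each round takes a constant number of passes over $O(d)$ nodes. The bound $R_T(z)\le T$ is trivial. ∎

## 4. Proof of Theorem 2

### 4.1 The algorithm

We work on the reduced tree. Fix a positive policy $\pi$ and rates $\eta_j=2^{i(j)}\eta_0$, where the integer *levels* $i(j)\ge0$ are nondecreasing down the tree. An action has the level of its parent.

A decision node is a *head* if no decision node above it has the same level. Heads of the same level have disjoint subtrees. Let $n_j$ count the actions below $j$, and let $n\le2d$ count all actions. Put $H=\sum_a\eta_{\bar a}$, and assume for now that $H\le1/4$.

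There is a positive $u\in Q$ such that
$$\sum_a\frac{y_a\eta_{\bar a}}{u_a}=H\qquad\text{for all }y\in Q.\tag{6}$$
To obtain it, place mass $\eta_{\bar a}$ on each action $a$, use the policy $M_a/M'_{\bar a}$, and apply (3). This is a weighted form of balanced exploration [8, 9].

For the sharing step use different masses: $\mu_a=2\eta_{\bar a}$ on actions, $\mu_j=5\eta_jn_j$ on heads, and zero elsewhere. The heads above an action $a$ have distinct levels, so their rates sum to at most $2\eta_{\bar a}$. Hence $M\le12H$.

**Algorithm B.** Start with $p_1^-=\pi$. In round $t$:

1. Set $p=\mathrm{Share}(p_t^-)$, with sequence form $x$. Put $\tilde x=(1-2H)x+2Hu$.
2. Sample $y$ from $\tilde x$ and play it. Define
$$g_a=r_t(y)\Big(\frac{y_a}{\tilde x_a}-\frac{y_{\bar a}}{\tilde x_{\bar a}}\Big),\qquad g(z)=\sum_ag_az_a.$$
3. Compute the advantages $\hat A$ of $g$ under $p$. From the leaves up, set
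$$Z_a=\exp(\eta_{\bar a}\hat A_a)\prod_{j\in \mathrm{ch}(a),\ j\text{ not a head}}Z_j,\qquad Z_j=\sum_{a\in \mathrm{ch}(j)}p_aZ_a.$$
Then put $p^-_{t+1,a}=p_aZ_a/Z_{\bar a}$.

Each step takes linear time. With a single level, step 3 is exponential weights over $\Pi$, which is known to admit a linear-time implementation [15].

**Proposition 8.** With probability at least $1-\delta$, for all $z\in\Pi$,
$$R_T(z)\le3\Phi_z(\pi)+18TH+\frac3{\eta_0}\ln\frac8\delta.$$

### 4.2 Proof of Proposition 8

We omit the round index where possible.

**Step 1: the estimator.** Apply Lemma 4 to $\tilde x$, noting that $\tilde x\ge x/2$ and $r_t(y)^2\le1$. For $z\in Q$, and for any set $B$ of actions with distinct parents,
$$\mathbb E_tg(z)=r_t(z)-r_t(\tilde x),\qquad \mathbb E_t\Big(\sum_{a\in B}g_a\Big)^2\le\sum_{a\in B}\frac2{x_a}.\tag{7}$$
The actions used by a pure strategy have distinct parents. Also, by the definition of $g$ and by (6),
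$$|g_a|\le\sum_{b\in \mathrm{ch}(\bar a)}\frac{y_b}{\tilde x_b},\qquad \sum_b\frac{\eta_{\bar b}\,y_b}{\tilde x_b}\le\frac12.\tag{8}$$

**Step 2: the update.** For a head $j$, let $w$ be a pure strategy of its subtree drawn from $p$. Write $\mathbb E^w$ for expectation over $w$ alone, and define
$$G_j(w)=\sum_{a\succ j}w_ag_a,\qquad S_j=\eta_j^2\,\mathbb E^wG_j(w)^2,\qquad \beta_j=\sum_{b\succ j}\frac{\eta_{\bar b}\,y_b}{\tilde x_b}.$$
Rates are nondecreasing, so (8) gives $\eta_j|G_j|\le\beta_j$. The $\beta_j$ of the heads of any one level sum to at most $1/2$. Since $\mathbb E^ww_a=x_a/x_j$, (7) gives
$$\mathbb E_tS_j\le2\eta_j^2n_j/x_j.\tag{9}$$

Unrolling step 3 of the algorithm shows that
$$Z_j=\mathbb E^w\exp\Big(\eta_j\sum_{a\succ j,\ a\text{ of level }i(j)}w_a\hat A_a\Big).$$
By Lemma 4(a) on the subtree, $G_j-\mathbb E^wG_j=\sum_{a\succ j}w_a\hat A_a$. The sum in the exponent is the conditional expectation of this quantity given the draws at level $i(j)$. Jensen's inequality and $e^s\le1+s+s^2$ for $s\le1$ therefore give
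$$\ln Z_j\le\ln\mathbb E^we^{\eta_jG_j}-\eta_j\mathbb E^wG_j\le S_j.$$

In $\Phi_z(p^-_{t+1})-\Phi_z(p)$, the terms $\ln Z_j$ of non-heads telescope. What remains is
$$-\sum_az_a\hat A_a+\sum_{j\text{ head}}\frac{z_j}{\eta_j}\ln Z_j.$$
Together with Lemmas 4(a) and 5, this yields
$$\Phi_z(p^-_{t+1})-\Phi_z(p^-_t)\le12H+g(x)+X_t(z),\tag{10}$$
where
$$X_t(z)=-g(z)+\sum_{j\text{ head}}\frac{z_jS_j}{\eta_j}-\sum_v\frac{z_v\mu_v}{x_v}.$$

**Step 3: concentration, one level at a time.** Fix $z\in\Pi$ and a level $i$, and let $\eta=2^i\eta_0$. With sums restricted to the actions and heads of level $i$, put
$$U=-\eta\sum_az_ag_a,\qquad S=\sum_jz_jS_j,\qquad \Gamma=\eta\sum_v\frac{z_v\mu_v}{x_v}.$$
By (8), $|U|\le1/2$. By Step 2, $0\le S\le\sum_j\beta_j^2\le1/4$. Hence
$$e^{U+S}\le1+U+S+(U+S)^2\le1+U+U^2+\tfrac94S.$$
By (7), (9) and the choice of masses, $\mathbb E_t[U^2+\frac94S]\le\Gamma$. Thus $\mathbb E_t\exp(U+S-\mathbb E_tU-\Gamma)\le1$. Iterating and applying Markov's inequality shows that, except with probability $\delta'$,
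$$\sum_t(U+S-\mathbb E_tU-\Gamma)\le\ln(1/\delta').\tag{11}$$

The left side depends only on the restriction of $z$ to actions of level at most $i$. Under $\pi$, this restriction has probability $\pi^{(i)}(z)=\prod_{a\text{ of level}\le i}\pi_a^{z_a}$, and these probabilities sum to one over all restrictions. Take $\delta'=2^{-i-2}\delta\,\pi^{(i)}(z)$. Then (11) holds for all $i$ and $z$ with probability at least $1-\delta/2$.

Divide (11) by $2^i\eta_0$ and sum over $i$. Since $\sum_{i\ge l}2^{-i}=2\cdot2^{-l}$ and $\sum_{i\ge0}(i+2)2^{-i}=6$, we obtain
$$\sum_t\big(X_t(z)+r_t(z)-r_t(\tilde x_t)\big)\le2\Phi_z(\pi)+\frac2{\eta_0}\ln\frac8\delta.\tag{12}$$

**Step 4: the learner's reward.** Let $Y_t=g(x)+r_t(\tilde x)-r_t(y)$. Summing (10), and using (12) and $\Phi_z\ge0$, gives
$$R_T(z)\le3\Phi_z(\pi)+12TH+\frac2{\eta_0}\ln\frac8\delta+\sum_tY_t.$$
We have $\mathbb E_tY_t=r_t(x)-r_t(\tilde x)\le2H$. Writing $x$ as an average of pure strategies, (8) gives $\eta_0|g(x)|\le1/2$ and (7) gives $\mathbb E_tg(x)^2\le2n$. So $\eta_0Y_t\le1$ and $\mathbb E_tY_t^2\le(\sqrt{2n}+1/2)^2\le4n$.

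Because $n\eta_0\le H$, it follows that $\mathbb E_te^{\eta_0Y_t}\le e^{6\eta_0H}$. Hence $\sum_tY_t\le6TH+\ln(2/\delta)/\eta_0$ with probability at least $1-\delta/2$. ∎

### 4.3 Tuning

Let $\eta_0=\sqrt{\ln(8/\delta)/(dT)}$. Given positive numbers $\lambda_j$ that are nondecreasing down the tree, let $\eta_j$ be the least $2^i\eta_0\ge\lambda_j$ with $i\ge0$. Then $\lambda_j\le\eta_j\le\eta_0+2\lambda_j$, so the bound of Proposition 8 is at most
$$3\sum_a\frac{z_a}{\lambda_{\bar a}}\ln\frac1{\pi_a}+36T\sum_a\lambda_{\bar a}+39\sqrt{dT\ln(8/\delta)}.\tag{13}$$
If $H>1/4$, then (13) exceeds $T$ and any learner satisfies it. We use the better of two choices.

*First choice.* Take $\pi_a=N_a/N_{\bar a}$, which induces the uniform distribution on $\Pi$, and $\lambda_j=\lambda$. The first two terms of (13) are at most $3(\ln N)/\lambda+72dT\lambda$. For the best $\lambda$, this is at most $30\sqrt{dT\ln N}$.

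*Second choice.* Take $\pi_a=d_a/d_{\bar a}$ and $\lambda_j=\lambda/q_j$. By (4),
$$\sum_az_aq_a\ln\frac{d_{\bar a}}{d_a}=\sum_ez_eq_e\sum_{a\preceq e}\ln\frac{d_{\bar a}}{d_a}\le\ln d.$$
Map each internal node to a leaf by moving to its second child and then always to first children. This map is injective, and $1/q$ is nondecreasing down the tree. Thus $\sum_a1/q_a\le2\sum_e1/q_e=2\kappa^2$.

The first two terms of (13) are now at most $3(\ln d)/\lambda+72\kappa^2T\lambda$. For the best $\lambda$, this is at most $30\kappa\sqrt{T\ln d}$. Since $R_T$ attains its maximum over $Q$ on $\Pi$, Theorem 2 follows. ∎

## 5. Lower bounds

In this section the learner may play any $y_t\in Q$. We use two devices that appear in the work of Bacchiocchi, Cesari and Colomboni on $m$-sets [16]: a bounded noise model, and switching off heavily played coordinates.

Let $\psi(\omega)=\omega(1-\omega)$, and let $\omega_t$ be independent and uniform on $[0,1]$. Our adversaries use
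$$r_t(y)=\omega_t+\psi(\omega_t)f_t(y),$$
where $f_t$ is linear and $|f_t|\le1/10$ on $Q$. Such rewards are linear and lie in $[0,1]$. Note that $\psi\le1/4$ and $\mathbb E\psi(\omega_t)=1/6$.

If $f_t(y_t)=\theta$, the observation has density $\varphi_\theta(v)=((1+\theta)^2-4\theta v)^{-1/2}$ on $[0,1]$. For $|\theta|\le1/10$ we have $\varphi_\theta\ge1/1.1$ and $|\partial_\theta\varphi_\theta|\le1.1/0.9^3$. Bounding KL divergence by $\chi^2$ divergence gives
$$\mathrm{KL}(\varphi_\theta\,\|\,\varphi_{\theta'})\le3(\theta-\theta')^2.\tag{14}$$

### 5.1 The lower bound in Theorem 1

Let $\tau=\max\{T,\kappa^2\}$ and $\Delta=\kappa/(600\sqrt\tau)$. Draw independent uniform signs $s_e$ for the leaves. Define
$$I_{t,e}=\mathbf 1\Big\{\sum_{t'<t}y_{t',e}<192\,\tau x_e^*\Big\},\qquad f_t(y)=\Delta\sum_eq_es_eI_{t,e}\,y_e.$$
By (4), $|f_t|\le\Delta\le1/600$. Put $L_e=\sum_tI_{t,e}$ and $C_e=\sum_tI_{t,e}y_{t,e}$. Since $\tau x_e^*\ge1$, we have $C_e\le193\,\tau x_e^*$. For any comparator $z=z(s)$,
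$$\mathbb ER_T(z)=\frac\Delta6\sum_eq_e\big(\mathbb E[s_ez_eL_e]-\mathbb E[s_eC_e]\big).\tag{15}$$

**The learner gains little.** Condition on all signs except $s_e$. Let $P_\pm$ be the laws of the learner's plays and observations when $s_e=\pm1$, and let $\bar C$ be the mean of $C_e$ under $(P_++P_-)/2$. The chain rule, (14) and $y_{t,e}^2\le y_{t,e}$ give
$$\mathrm{KL}(P_\pm\|P_\mp)\le12\Delta^2q_e^2\,\mathbb E_\pm C_e.$$
Since $(\alpha-\beta)^2/(\alpha+\beta)\le\frac12(\alpha-\beta)\ln(\alpha/\beta)$ for $\alpha,\beta>0$,
$$\int\frac{(dP_+-dP_-)^2}{dP_++dP_-}\le12\Delta^2q_e^2\bar C.$$
Also $\int C_e^2\,(dP_++dP_-)\le2\cdot193\,\tau x_e^*\bar C$. By Cauchy–Schwarz and (4),
$$\tfrac12\int C_e\,(dP_+-dP_-)\le\Delta q_e\sqrt{1158\,\tau x_e^*}\;\bar C=\frac{\sqrt{1158}}{600}\bar C\le\frac{\bar C}{16}.$$
Average over the other signs. As $\sum_eq_eC_e\le T$, we get
$$\sum_eq_e\mathbb E[s_eC_e]\le T/16.\tag{16}$$

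**A comparator gains more.** Set $s_a=0$ for non-leaf actions, and $\bar s_j=\sum_{a\in \mathrm{ch}(j)}p_a^*s_a$. Let $z$ be the sequence form of the policy
$$p_a^*\Big(1+\frac{s_a-\bar s_{\bar a}}2\Big).$$
The factors in parentheses lie in $[0,2]$ and have mean one. Factors at different decision nodes are independent. Since $p_e^*\le1/2$,
$$\mathbb E[s_ez_e]=x_e^*(1-p_e^*)/2\ge x_e^*/4.\tag{17}$$

We also need a second-moment bound that does not depend on depth. Let $a$ be a non-leaf child of $j$. Then $j$ has at most $\kappa_j^2-\kappa_a^2$ leaf children, so the factor at $a$ has second moment at most
$$1+\frac{\kappa_j^2-\kappa_a^2}{4\kappa_j^4}\le1+\frac14\big(\kappa_a^{-2}-\kappa_j^{-2}\big).$$
Along a root-to-leaf path, $\kappa_v^{-2}$ increases within $(0,1]$, so these differences sum to at most $1$. The final factor has second moment at most $2$. Therefore
$$\mathbb Ez_e^2\le2\exp(1/4)(x_e^*)^2\le3(x_e^*)^2.$$

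Let $K=\{e:L_e<T\}$. Each $e\in K$ satisfies $\sum_ty_{t,e}\ge192\,\tau x_e^*$, so (4) gives $\sum_{e\in K}q_ex_e^*\le1/192$. By Cauchy–Schwarz,
$$\mathbb E\sum_{e\in K}q_ez_e\le\Big(\mathbb E\sum_{e\in K}q_ex_e^*\Big)^{1/2}\Big(\sum_e\frac{q_e\mathbb Ez_e^2}{x_e^*}\Big)^{1/2}\le\sqrt{\frac3{192}}=\frac18.$$
With (17), this gives $\sum_eq_e\mathbb E[s_ez_eL_e]\ge T/4-T/8=T/8$.

Combining this with (15) and (16),
$$\mathbb ER_T(z(s))\ge\frac{\Delta T}{96}=\frac{\min\{T,\kappa\sqrt T\}}{57600}.$$
Some fixed $s$ attains at least this average, and for that $s$ the comparator is deterministic. This completes the proof of Theorem 1. ∎

### 5.2 Proof of Theorem 3

In Section 5.1, $R_T(z)\le\Delta T/2$ always. Hence $R_T(z)\ge\Delta T/192$ with probability at least $1/96$. This gives the term $\kappa\sqrt T$. By (1), it also proves the theorem when $\delta>2^{-48}$.

It remains to force regret $\Omega(\min\{T,\sqrt{dT\ln(1/\delta)}\})$ when $\delta\le2^{-48}$. We use a change of measure, as in [17].

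The linear functions on $Q$ form a space of dimension $D=1+\sum_j(|\mathrm{ch}(j)|-1)\ge2$. Children of observation nodes are decision nodes, so $\sum_k(|\mathrm{ch}(k)|-1)\le D-1$. The sum of $|\mathrm{ch}(v)|-1$ over all internal nodes is $d-1$. Therefore $D\ge d/2$.

Let $P_0$ be the law of the learner's plays and observations when $f_t\equiv0$. Let $\nu$ be the average over $t$ of the law of $y_t$ under $P_0$, and let $\nu'=0.9\,\nu+0.1\,\mathrm{Unif}(\Pi)$. Take an $L^2(\nu')$-orthonormal basis $\phi=(\phi_1,\dots,\phi_D)$ of the linear functions. Let $z$ maximize $\|\phi(z)\|$ over $Q$, so that $\|\phi(z)\|^2\ge D$. Define
$$h(y)=\langle\phi(z),\phi(y)\rangle/\|\phi(z)\|^2.$$
Then $|h|\le1$, $h(z)=1$ and $\mathbb E_\nu h^2\le10/(9D)$. In particular, $\mathbb E_\nu h\le3/4$.

Consider the observable statistic
$$W=\sum_t\psi(r_t(y_t))\,(1-h(y_t))\in[0,T/2].$$
Its mean under $P_0$ is at least $T/24$. So the event $\mathcal E=\{W\ge T/48\}$ has $P_0(\mathcal E)\ge1/24$.

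Let $P_1$ correspond to $f_t\equiv\Delta h$, where now $\Delta=\min\{1/10,\sqrt{d\ln(1/\delta)/(336T)}\}$. By (14),
$$\mathrm{KL}(P_0\|P_1)\le3\Delta^2T\,\mathbb E_\nu h^2\le7\Delta^2T/d.$$
Data processing gives $P_0(\mathcal E)\ln(1/P_1(\mathcal E))\le\mathrm{KL}(P_0\|P_1)+\ln2$. Hence
$$P_1(\mathcal E)\ge2^{-24}\exp(-168\Delta^2T/d)\ge2^{-24}\sqrt\delta\ge\delta.$$

Finally, for $|\theta|\le1/10$,
$$\psi(\omega+\theta\psi(\omega))=\psi(\omega)(1+\theta(1-\omega))(1-\theta\omega)\le1.1\,\psi(\omega).$$
So under $P_1$, on $\mathcal E$,
$$R_T(z)=\Delta\sum_t\psi(\omega_t)(1-h(y_t))\ge\Delta W/1.1\ge\Delta T/53.$$
Taking the better of the two adversaries proves the theorem. ∎

## 6. What remains open

Theorems 2 and 3 differ by at most a factor $O(\sqrt{\ln d})$, and only in the term that does not involve $\delta$. Both extremes occur. For a single decision node, the logarithm is necessary for small $\delta$ and large $T$ [16]. For a product of binary decisions, $\kappa=\Theta(\sqrt{d\ln N})$ and our bounds match. We do not determine this factor for every tree.

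The lower bound in Theorem 1 uses an adaptive adversary, as the model of [1] allows. We do not know whether an oblivious adversary can force the same rate on every tree.
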